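\documentclass[12pt]{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=4em}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Th}{Th}
\newcommand{\deft}[1]{\textbf{\textup{#1}}}
\newcommand{\ca}{\mathcal}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\emptyset}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
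\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{Constructibility and stratification in d-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornasiero extended d-minimality from expansions of the real field to arbitrary first-order topological structures.
This paper settles the problem of whether the sets definable in such structures are constructible.
The answer is yes if the topology comes from a definable uniformity or a definable dense linear order, hence for all d-minimal topological groups and fields, with no completeness assumption.
In that case, definable sets admit finite stratifications into definable manifolds, and an ordinal rank provides a substitute for the frontier inequality.
In general the answer is no: there is an $\omega$-categorical d-minimal structure, homeomorphic to $\Q$, with a definable equivalence relation that is not constructible.
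\end{abstract}
\maketitle

\section{Introduction}

A subset of a topological space is \emph{constructible} if it is a boolean combination of open sets.
Semialgebraic sets are constructible, and so are the sets definable in any o-minimal structure.
One proof uses the frontier inequality $\dim(\overline X\setminus X)<\dim X$ for nonempty definable $X$ \cite[Chapter~4]{vdD98}, which makes the process of taking frontiers terminate.
Miller introduced \emph{d-minimality} to accommodate structures such as $(\R,+,\cdot,2^{\Z})$, in which a definable subset of the line is the union of an open set and finitely many discrete sets.
The frontier inequality fails there, already for $2^{\Z}$.
Nevertheless, definable sets remain constructible in d-minimal expansions of the real field \cite{Mil05}, and more generally in definably complete d-minimal expansions of ordered fields \cite{For21}.

In \cite[Section~9]{For11}, Fornasiero gave a purely topological definition of d-minimality, which makes sense for any structure with a definable basis of open sets; see Definition~\ref{defn:dmin}.
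It covers $p$-adically closed fields, and also ordered structures that define infinite discrete sets and are not definably complete, such as transserial tame pairs \cite{PC25} and the asymptotic couple of the field of logarithmic transseries \cite{GKP}.
Fornasiero showed that all d-minimal structures have a good dimension theory, but left open whether their definable sets are constructible.
This paper answers that question, first positively for the topologies that occur in algebra, and then negatively in general.

Call a nonempty definable $S\subseteq K^n$ a \emph{manifold} if some coordinate projection restricts to a local homeomorphism $S\to K^d$.
A \emph{stratification} of $K^n$ is a finite partition into locally closed manifolds, called strata, such that the closure of each stratum is a union of strata.

\begin{thmint}\label{thmint:strat}
Let $K$ be d-minimal, with topology induced by a definable uniformity or by a definable dense linear order without endpoints.
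Let $X_i\subseteq K^n$ and $f_i\colon X_i\to K^m$ be $A$-definable for $i=1,\dots,r$.
Then $K^n$ has a stratification with $A$-definable strata such that
\begin{enumerate}
\item each $X_i$ is a union of strata;
\item each $f_i$ is continuous on each stratum contained in $X_i$.
\end{enumerate}
In particular, every set definable in $K$ is constructible.
\end{thmint}

The hypothesis holds whenever $K$ is a topological group under a definable operation, so it holds for ordered and valued fields with arbitrary extra structure.
It cannot be removed, however nice the underlying space may be.

\begin{thmint}\label{thmint:example}
There is a countable $\omega$-categorical d-minimal structure $K$, homeomorphic to $\Q$, with a definable equivalence relation that is not constructible in $K^2$.
\end{thmint}

Two variables is the least possible, since definable subsets of a d-minimal $K$ are always constructible.
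Note that the topology in Theorem~\ref{thmint:example} is induced both by a uniformity and by a dense linear order, but neither can be chosen definable.

In the proof of Theorem~\ref{thmint:strat}, dimension is refined to an ordinal rank.
For nonempty definable $X\subseteq K^n$ of dimension $d$, let $e(X)\ges 1$ be the largest Cantor--Bendixson height of a generic fibre of $X$ under a coordinate projection $K^n\to K^d$, and put
\[
\rho(X)\ \coloneqq\ \omega\cdot d+(e(X)-1),\qquad \rho(\0)\ \coloneqq\ -\infty .
\]
This rank also shows exactly when the usual frontier inequality holds.

\begin{thmint}\label{thmint:frontier}
Let $K$ be as in Theorem~\ref{thmint:strat}.
If $X\subseteq K^n$ is nonempty and definable, then $\rho(Y)<\rho(X)$ for every definable $Y\subseteq X$ with empty interior in $X$.
In particular, $\rho(\overline X\setminus X)<\rho(\overline X)$.
Moreover, the following are equivalent:
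\begin{enumerate}
\item every definable discrete subset of $K$ is closed;
\item $\rho(X)=\omega\cdot\dim X$ for all nonempty definable $X$;
\item $\dim(\overline X\setminus X)<\dim X$ for all nonempty definable $X$.
\end{enumerate}
\end{thmint}

The uniformity or the order is used only once, to shrink a neighbourhood of a point to one whose parameters are independent from a prescribed tuple.
When that is always possible we say that $K$ has \emph{independent neighbourhoods} (Definition~\ref{defn:in}).
Theorems~\ref{thmint:strat} and \ref{thmint:frontier} are proved under this weaker hypothesis, which has a topological meaning.

\begin{thmint}\label{thmint:fibre}
For d-minimal $K$, the following are equivalent:
\begin{enumerate}
\item $K$ has independent neighbourhoods;
\item for all definable $X\subseteq K^d\times K^m$, the set $\{a\in K^d : (\overline X)_a\neq\overline{X_a}\}$ has empty interior.
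\end{enumerate}
\end{thmint}

We now describe the relation to earlier work.
The pregeometry used throughout is that of \cite{For11}.
The behaviour of the resulting dimension under closure and localization was studied in \cite{FH12}.
Constructibility and decompositions into manifolds in the definably complete case are due to Miller \cite{Mil05} and Fornasiero \cite{For21}, and the idea of inducting on the Cantor--Bendixson height of fibres comes from there.
The arguments below replace definable completeness by independence in the pregeometry.

Without completeness, cell decompositions have been obtained under various hypotheses when every infinite definable subset of $K$ has interior \cite{Mat95,SW19,DG22,Joh24}.
In that setting, the property of having independent neighbourhoods was named and studied by Castle and Hasson \cite{CH25}, and a related condition on definable bases appears in \cite{BH12}.
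Infinite discrete sets are allowed here, and they are the source of both the rank $\rho$ and the counterexample.

For expansions of ordered abelian groups, the implication (i)$\Rightarrow$(iii) of Theorem~\ref{thmint:frontier} is due to Pynn-Coates \cite{PC25}, who applied it to transserial tame pairs.
That argument assumes that zero-dimensional definable sets are closed, so it does not apply to the asymptotic couple of \cite{GKP}, for example, where the frontier inequality fails.
Finally, condition (ii) of Theorem~\ref{thmint:fibre} is familiar from o-minimality \cite[Chapter~4]{vdD98}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the dimension theory of d-minimal structures, with proofs.
Section~\ref{sec:in} introduces independent neighbourhoods, verifies the property for uniformities and orders, and characterizes it by closures of fibres.
Section~\ref{sec:strat} describes definable sets locally, and then uses $\rho$ to pass to stratifications and frontiers.
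Section~\ref{sec:example} constructs the counterexample and can be read directly after Definition~\ref{defn:dmin}.
The theorems above are assembled as follows:
\begin{itemize}
\item Theorem~\ref{thmint:strat}: Proposition~\ref{prop:examples}, Theorem~\ref{thm:strat}, and Corollary~\ref{cor:constructible}.
\item Theorem~\ref{thmint:example}: Proposition~\ref{prop:exdmin} and Theorem~\ref{thm:example}.
\item Theorem~\ref{thmint:frontier}: Propositions~\ref{prop:examples} and \ref{prop:drop} and Theorem~\ref{thm:frontier}.
\item Theorem~\ref{thmint:fibre}: Theorem~\ref{thm:fibre}.
\end{itemize}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Topological structures and d-minimality}
A \deft{topological structure} \cite{Pil87} is a structure $K$ together with a formula $\beta(x,y)$, where $x$ is a single variable and $y$ is an $\ell$-tuple, such that the sets $B_c\coloneqq\beta(K,c)$ for $c\in K^\ell$ form a basis of a topology.
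Let $\M\succcurlyeq K$ be a monster model, topologized by the same formula.
Cartesian powers carry the product topology, and a \deft{box} is a product of basic open sets.
The interior, the closure, and the set of isolated points of an $A$-definable set are $A$-definable, uniformly in families.
For $X\subseteq\M^d\times\M^m$ and $a\in\M^d$, put $X_a\coloneqq\{b:(a,b)\in X\}$.

\begin{defn}[{\cite[Definition~9.1]{For11}}]\label{defn:dmin}
The topological structure $K$ is \deft{d-minimal} if:
\begin{enumerate}[label=(d\arabic*)]
\item\label{d1} the points of $\M$ are closed;
\item\label{d2} $\M$ has no isolated points;
\item\label{d3} each definable $X\subseteq\M$ with empty interior is a finite union of discrete sets;
\item\label{d4} if $X\subseteq\M^n$ is definable and discrete, then its projection to the first coordinate has empty interior;
\item\label{d5} if $X\subseteq\M^2$ is definable and $X_a$ has nonempty interior for all $a$ in some nonempty definable open set, then $X$ has nonempty interior.
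\end{enumerate}
\end{defn}

Until the end of Section~\ref{sec:strat}, $K$ is d-minimal.
For $X\subseteq\M^n$, let $X'$ be the set of nonisolated points of $X$, and put $X^{(0)}\coloneqq X$ and $X^{(k+1)}\coloneqq(X^{(k)})'$.
The \deft{height} $\hgt X$ is the least $k\in\N$ with $X^{(k)}=\0$, or $\infty$ if there is none.
If $Y\subseteq X$, then $\hgt Y\les\hgt X$, and if $O$ is open, then $(X\cap O)^{(k)}=X^{(k)}\cap O$.
A set $X$ of height $k$ is the union of the $k$ discrete sets $X^{(i)}\setminus X^{(i+1)}$, which are $A$-definable if $X$ is.
Conversely:

\begin{lem}\label{lem:height}
A union of $k$ discrete subsets of $\M^n$ has height at most $k$.
Every discrete subset of $\M$ is nowhere dense.
\end{lem}
\begin{proof}
Let $X=D_1\cup\dots\cup D_k$ with each $D_i$ discrete, and let $x\in D_i$.
Take an open $O$ with $O\cap D_i=\{x\}$.
The set $O\setminus\{x\}$ is open, and its intersection with $X$ is a union of $k-1$ discrete sets.
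By induction, $X^{(k-1)}\cap O\subseteq\{x\}$, so $x\notin X^{(k)}$.

If a discrete $D\subseteq\M$ meets an open set $U$, take $x$ and an open $O\subseteq U$ with $O\cap D=\{x\}$.
Then $O\setminus\{x\}$ is a nonempty open subset of $U$ that misses $D$.
\end{proof}

So the definable subsets of $\M$ with empty interior have finite height, are nowhere dense, and are closed under finite unions.

\subsection{Dimension}
The material of this subsection is due to Fornasiero \cite{For11}.
For small $A\subseteq\M$, let $\cl(A)$ be the union of the $A$-definable subsets of $\M$ with empty interior; equivalently, of the $A$-definable discrete subsets of $\M$.
If $X\subseteq \M$ is $A$-definable and $b\in X\setminus\cl(A)$, then $b$ is interior to $X$, because the set of noninterior points of $X$ has empty interior.
By saturation, every nonempty open subset of $\M$ has an element outside $\cl(A)$.

\begin{lem}
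The operator $\cl$ is a pregeometry.
\end{lem}
\begin{proof}
Only transitivity and exchange need proof.
Let $b\in\cl(A)$ and $c\in\cl(Ab)$.
Then $(b,c)$ lies in an $A$-definable $Z\subseteq\M^2$ whose first projection and whose fibres $Z_x$ are discrete.
Such a $Z$ is discrete, so $c\in\cl(A)$ by \ref{d4} with the coordinates interchanged.

Next, let $a\notin\cl(A)$ and $b\notin\cl(Aa)$, and suppose that $a\in\cl(Ab)$.
Then $(a,b)$ lies in an $A$-definable $Z\subseteq\M^2$ such that $\{x:(x,y)\in Z\}$ has empty interior for all $y$.
The set of $x$ for which $Z_x$ has nonempty interior is $A$-definable and contains $a$, so it has nonempty interior.
By \ref{d5}, $Z$ contains a nonempty box, a contradiction.
\end{proof}

Let $\rk(a/A)$ be the rank of a finite tuple $a$ over $A$ in this pregeometry.
We write $a\ind_A C$ if $\rk(a/AC)=\rk(a/A)$, and use symmetry and transitivity of this relation freely.
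A tuple $a\in\M^d$ is \deft{generic over $A$} if $\rk(a/A)=d$.
Choosing coordinates one at a time, we see that every nonempty open subset of $\M^d$ contains a tuple generic over $A$.

\begin{lem}\label{lem:extension}
Given small $A$, $C$ and a finite tuple $a$, some realization $a'$ of $\tp(a/A)$ satisfies $a'\ind_A C$.
\end{lem}
\begin{proof}
By induction on length, we may assume that $a$ is a single element.
If $a\in\cl(A)$, take $a'=a$.
Otherwise, each formula in $\tp(a/A)$ defines a set with nonempty interior, so by saturation this type has a realization outside $\cl(AC)$.
\end{proof}

The next lemma is a pointwise version of the result on increasing unions in \cite[Lemma~3.71]{For11}.

\begin{lem}\label{lem:directed}
Let $(S_t)_{t\in T}$ be an $A$-definable family of sets such that the intersection of any two members contains a third.
For each $s\in T$ and finite tuple $a$, there is $t\in T$ with $S_t\subseteq S_s$ and $a\ind_A t$.
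\end{lem}
\begin{proof}
Say $T\subseteq\M^k$, and put $r\coloneqq\rk(a/A)$.
By Lemma~\ref{lem:extension}, take realizations $(a_0,s_0),\dots,(a_k,s_k)$ of $\tp(a,s/A)$ with $\rk(a_0\cdots a_k/A)=(k+1)r$.
Take $t\in T$ with $S_t\subseteq\bigcap_j S_{s_j}$.
Then
\[
\sum_{j=0}^k\rk(a_j/At)\ \ges\ \rk(a_0\cdots a_k/At)\ \ges\ (k+1)r-k,
\]
so $\rk(a_j/At)=r$ for some $j$.
Now apply an automorphism over $A$ that sends $(a_j,s_j)$ to $(a,s)$.
\end{proof}

\begin{lem}\label{lem:generic}
A tuple in $\M^d$ is generic over $A$ if and only if it is interior to every $A$-definable set containing it.
\end{lem}
\begin{proof}
If the tuple is not generic, then one of its coordinates is in the closure of $A$ and the other coordinates.
So the tuple lies in an $A$-definable set whose fibres in that direction have empty interior, and this set has empty interior.

For the converse, use induction on $d$.
Let $(a,b)\in X$ be generic over $A$, where $b\in\M$ and $X$ is $A$-definable.
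Then $b$ is interior to $X_a$.
Apply Lemma~\ref{lem:directed} over $Ab$ to the basic neighbourhoods of $b$ to get $c$ with $b\in B_c\subseteq X_a$ and $a\ind_{Ab}c$.
Since $a$ is generic over $Ab$, it is generic over $Ac$.
By induction, $\{x:B_c\subseteq X_x\}$ contains a neighbourhood $U$ of $a$, and $U\times B_c\subseteq X$.
\end{proof}

Thus an $A$-definable subset of $\M^d$ has nonempty interior just in case it contains a tuple generic over $A$.
For nonempty $A$-definable $X\subseteq\M^n$, put $\dim X\coloneqq\max\{\rk(x/A):x\in X\}$, and put $\dim\0\coloneqq-\infty$.
It follows that $\dim X$ is the largest $d$ such that the image of $X$ under some coordinate projection to $\M^d$ has nonempty interior.
In particular, it does not depend on $A$.

\begin{lem}\label{lem:smallfibre}
Let $X\subseteq\M^d\times\M^m$ be $A$-definable with $\dim X\les d$, and let $a\in\M^d$ be generic over $A$.
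Then $X_a$ is contained in a product of definable subsets of $\M$ with empty interior, and so has finite height.
\end{lem}
\begin{proof}
Each $b\in X_a$ has $\rk(b/Aa)=0$.
So each of the $m$ projections of $X_a$ to $\M$ lies in $\cl(Aa)$ and has empty interior.
Now use \ref{d3}, Lemma~\ref{lem:height}, and the fact that finite products of discrete sets are discrete.
\end{proof}

\subsection{Conventions}
Parameter sets $A$ are small, tuples are finite, and ``definable'' allows parameters.
The space $\M^0$ is a point.
Given any coordinate projection $\pi\colon\M^n\to\M^d$, we permute coordinates and write $X_a$ for the fibre of $X$ over $a\in\M^d$.
We argue in $\M$.
The conclusions of Theorems~\ref{thmint:strat} and \ref{thmint:frontier} and condition (ii) of Theorem~\ref{thmint:fibre} are expressed by first-order properties of definable sets, so they pass between $\M$ and $K$.

\section{Independent neighbourhoods}\label{sec:in}

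\subsection{Uniformities and orders}

\begin{defn}\label{defn:in}
We say that $K$ has \deft{independent neighbourhoods} if for all $A$, all tuples $a$, all $b\in\M$, and all neighbourhoods $W$ of $b$, there are a tuple $c$ and an $Ac$-definable open set $V$ such that
\[
b\in V\subseteq W\qquad\text{and}\qquad a\ind_A c.
\]
\end{defn}

Treating one coordinate at a time and using transitivity, we then have the same for $b\in\M^m$.
The point of the definition is that $b$ may depend on $a$ over $A$.
Lemma~\ref{lem:directed} gives $a\ind_{Ab}c$ in every d-minimal structure, but this is weaker, since the parameters of a small neighbourhood might determine $b$.

A \deft{definable uniformity} on $K$ is a uniformity with a base $(U_t)_{t\in T}$ that is a definable family of subsets of $K^2$.
If $K$ is a topological group under a definable operation, then the sets $\{(x,y):x^{-1}y\in B_t\}$ with $1\in B_t$ form such a base, and they induce the topology.

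\begin{prop}\label{prop:examples}
If the topology of $K$ is induced by a definable uniformity or by a definable dense linear order without endpoints, then $K$ has independent neighbourhoods.
\end{prop}
\begin{proof}
Let $A$, $a$, $b$, $W$ be given.
It is a first-order property of a tuple $e$ that a given formula with parameter $e$ defines a base of a uniformity, or an order as in the statement, inducing the topology.
By Lemma~\ref{lem:extension}, we can take such an $e$ with $a\ind_A e$.
By transitivity, we may replace $A$ by $Ae$.

In the ordered case, take $l<b<r$ with $(l,r)\subseteq W$.
Choose $c\in(l,b)\times(b,r)$ generic over $Aa$, and let $V$ be the interval $(c_1,c_2)$.

In the uniform case, write $U_t[x]\coloneqq\{y:(x,y)\in U_t\}$, and write $s\ll t$ if
\[
(z,x)\in U_s\ \text{and}\ (z,y)\in U_s\ \implies\ (x,y)\in U_t .
\]
For every $t$ there is $s\ll t$, and this relation persists when $U_s$ shrinks.
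Take $t$ with $U_t[b]\subseteq W$.
By Lemma~\ref{lem:directed}, take $s\ll t$ with $a\ind_A s$.
Finally, take $s'\ll s$ and $z\in U_{s'}[b]\setminus\cl(Aas)$.
Then $a\ind_A sz$.

Let $V$ be the interior of $U_s[z]$.
If $y\in U_{s'}[b]$, then $(b,z),(b,y)\in U_{s'}$, so $y\in U_s[z]$.
Thus $U_s[z]$ contains the neighbourhood $U_{s'}[b]$ of $b$, so $b\in V$.
If $y\in V$, then $(z,b),(z,y)\in U_s$, so $y\in U_t[b]\subseteq W$.
\end{proof}

\subsection{Closures of fibres}
By Lemma~\ref{lem:generic}, the next result is a restatement of Theorem~\ref{thmint:fibre}.
Only the implication (i)$\Rightarrow$(ii) is used later.

\begin{thm}\label{thm:fibre}
The following are equivalent:
\begin{enumerate}
\item $K$ has independent neighbourhoods;
\item $(\overline X)_a=\overline{X_a}$ whenever $X\subseteq\M^d\times\M^m$ is $A$-definable and $a\in\M^d$ is generic over $A$.
\end{enumerate}
\end{thm}
\begin{proof}
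Assume (i), and let $X$ and $a$ be as in (ii).
The inclusion $\overline{X_a}\subseteq(\overline X)_a$ is clear.
If $b\notin\overline{X_a}$, take an $Ac$-definable open $V\ni b$ such that $V\cap X_a=\0$ and $a$ is generic over $Ac$.
By Lemma~\ref{lem:generic}, $\{x:V\cap X_x=\0\}$ contains a neighbourhood $U$ of $a$.
Then $U\times V$ misses $X$, so $b\notin(\overline X)_a$.

Now assume (ii), and let $A$, $a$, $b$, $W$ be as in Definition~\ref{defn:in}.
By Lemma~\ref{lem:directed}, take $c$ with $b\in B_c\subseteq W$ and $a\ind_{Ab}c$.
If $b\in\cl(A)$, then $a\ind_A c$ and we are done, so suppose that $b\notin\cl(A)$.
Let $g$ be a maximal subtuple of $c$ that is generic over $Ab$, and put $A_1\coloneqq Ag$.
Then $b\notin\cl(A_1)$ and $\rk(c/A_1b)=0$.
Hence $(b,c)$ lies in an $A_1$-definable $D\subseteq\M\times\M^\ell$ all of whose fibres $D_x$ are discrete.
Put
\[
X\ \coloneqq\ \{(x,z,y) : (x,z)\in D\ \text{and}\ y\notin B_z\}.
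\]
As $c$ is isolated in $D_b$ and $b\in B_c$, we have $(c,b)\notin\overline{X_b}$.
By (ii), some box $U\times O\times B_e$ contains $(b,c,b)$ and misses $X$.
Shrinking $U$, we arrange that $U\subseteq B_e$.
Then
\begin{equation}\label{eq:box}
x\in B_e\subseteq B_z\qquad\text{for all}\ (x,z)\in D\cap(U\times O).
\end{equation}

We claim that $\tp(b,c/A_1)$ has a realization $(b_1,c_1)\in U\times O$ with $b_1\notin\cl(A_1e)$.
Let $\pi$ denote projection to the first coordinate.
If the claim fails, then saturation gives an $A_1$-definable $Y\subseteq D$ containing $(b,c)$ such that $\pi(Y\cap(U\times O))$ has empty interior, hence some finite height $k$.
Let $Y_0$ be the set of points of $Y$ that lie in a box $N$ with $\hgt\pi(Y\cap N)\les k$.
Then $Y_0$ is $A_1$-definable and contains $(b,c)$.
For each such $N$, the set $Y\cap N$ is a union of $k$ discrete sets, because the preimage in $D$ of a discrete set is discrete.
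So $Y_0^{(k)}\cap N=\0$ by Lemma~\ref{lem:height}, and therefore $\hgt Y_0\les k$.
By \ref{d4}, $\pi(Y_0)$ has empty interior.
This contradicts $b\notin\cl(A_1)$ and proves the claim.

Let $e'$ be the image of $e$ under an automorphism over $A_1$ sending $(b_1,c_1)$ to $(b,c)$.
By \eqref{eq:box} and the claim,
\[
b\in B_{e'}\subseteq B_c\qquad\text{and}\qquad b\notin\cl(A_1e').
\]
These conditions depend only on $\tp(e'/Abc)$, so by Lemma~\ref{lem:extension} we arrange that $a\ind_{Abc}e'$.
Since $a\ind_{Ab}c$, it follows that $a\ind_{Ab}e'$.
Also $b\ind_A e'$, so $ab\ind_A e'$.
Thus $V\coloneqq B_{e'}$ is as required.
\end{proof}

\section{Stratification}\label{sec:strat}

In this section, $K$ has independent neighbourhoods.

\subsection{Local structure}
Let $\pi\colon\M^n\to\M^d$ be a coordinate projection.
A set $X\subseteq\M^n$ is \deft{$\pi$-regular at} $x\in X$ if there is a box $N\ni x$ such that $\pi$ maps $X\cap N$ homeomorphically onto an open subset of $\M^d$.
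This depends only on the germ of $X$ at $x$.
If $X$ is $A$-definable, then so is the set of points at which it is $\pi$-regular.
In these terms, a manifold is a nonempty definable set that, for a single $\pi$, is $\pi$-regular at all its points.

\begin{lem}\label{lem:cont}
Let $f\colon Z\to\M^m$ be $A$-definable, where $Z\subseteq\M^d$, and let $a\in Z$ be generic over $A$.
Then $f$ is continuous at $a$.
\end{lem}
\begin{proof}
Given a neighbourhood $W$ of $f(a)$, take an $Ac$-definable open $V$ such that $f(a)\in V\subseteq W$ and $a$ is generic over $Ac$.
By Lemma~\ref{lem:generic}, $f^{-1}(V)$ is a neighbourhood of $a$.
\end{proof}

Let $X\subseteq\M^n$ be $A$-definable.
We call $x\in X$ a \deft{$\pi$-leading point} of $X$ over $A$ if $\pi(x)$ is generic over $A$ and $x$ is isolated in $X\cap\pi^{-1}(\pi(x))$.
If $X\neq\0$, then $X$ has a $\pi$-leading point for some $\pi$.
Indeed, take $\pi$ and $a\in\pi(X)$ such that $a$ is generic over $A$ and has length $\dim X$.
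By Lemma~\ref{lem:smallfibre}, the nonempty set $X_a$ has an isolated point.

\begin{lem}\label{lem:leading}
Let $x$ be a $\pi$-leading point of $X$ over $A$. Then
\begin{enumerate}
\item $X$ is $\pi$-regular at $x$;
\item every $A$-definable set containing $x$ contains a neighbourhood of $x$ in $X$;
\item if $f\colon Y\to\M^m$ is $A$-definable and $x\in Y$, then $f|_{X\cap Y}$ is continuous at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x=(a,b)$ with $a=\pi(x)$.
Take an $Ac$-definable open set $V$ such that $V\cap X_a=\{b\}$ and $a$ is generic over $Ac$.
Let $Z$ be the set of $z\in\M^d$ for which $V\cap X_z$ has exactly one element, and call that element $g(z)$.
Then $g\colon Z\to V$ is $Ac$-definable, and it is continuous at $a$ by Lemma~\ref{lem:cont}.
The set of points of $Z$ at which $g$ is continuous is $Ac$-definable, so its interior $U$ contains $a$ by Lemma~\ref{lem:generic}.
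Hence $\pi$ maps $X\cap(U\times V)$ homeomorphically onto $U$, with $Ac$-definable inverse $\gamma\colon z\mapsto(z,g(z))$.
This gives (i).

If $Y\ni x$ is $A$-definable, then $\gamma^{-1}(Y)$ is a neighbourhood of $a$ by Lemma~\ref{lem:generic}, which gives (ii).
For (iii), apply Lemma~\ref{lem:cont} over $Ac$ to $f\circ\gamma$.
\end{proof}

\subsection{An ordinal rank}
Let $X\subseteq\M^n$ be nonempty and $A$-definable, and let $d\coloneqq\dim X$.
Fix a coordinate projection to $\M^d$.
The sets $H_k\coloneqq\{a\in\M^d:\hgt X_a\les k\}$ are $A$-definable and increase with $k$.
By Lemma~\ref{lem:smallfibre}, they cover the tuples generic over $A$, and by Lemma~\ref{lem:generic}, those tuples are the realizations of a partial type over $A$.
By compactness, a single $H_k$ contains them all.

So we can define $e(X)$ to be the maximum of $\hgt X_a$, taken over all coordinate projections to $\M^d$ and all $a\in\M^d$ generic over $A$.
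Equivalently, $e(X)$ is the least $k$ such that $\M^d\setminus H_k$ has empty interior for every such projection.
The second description does not involve $A$ and makes sense in $K$.
We have $e(X)\ges1$, and we put
\[
\rho(X)\ \coloneqq\ \omega\cdot\dim X+(e(X)-1),\qquad\rho(\0)\ \coloneqq\ -\infty.
\]

\begin{prop}\label{prop:drop}
Let $Y\subseteq X\subseteq\M^n$ be definable with $X\neq\0$, and suppose that $Y$ has empty interior in $X$.
Then $\rho(Y)<\rho(X)$.
\end{prop}
\begin{proof}
We may assume that $\dim Y=\dim X=d$.
Let $X$ and $Y$ be $A$-definable.
Take a coordinate projection $\pi$ to $\M^d$ and a tuple $a$ generic over $A$ with $\hgt Y_a=e(Y)$.
If $b$ is isolated in $X_a$, then $(a,b)$ is a $\pi$-leading point of $X$, so $b\notin Y_a$ by Lemma~\ref{lem:leading}(ii).
Thus $\0\neq Y_a\subseteq(X_a)'$, and
\[
e(Y)\ =\ \hgt Y_a\ \les\ \hgt X_a-1\ <\ e(X).\qedhere
\]
\end{proof}

In particular, there is no infinite descending chain of nonempty definable sets in which each has empty interior in its predecessor.

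\subsection{Stratification and constructibility}

\begin{thm}\label{thm:strat}
Let $X_i\subseteq\M^n$ and $f_i\colon X_i\to\M^m$ be $A$-definable for $i=1,\dots,r$.
Then $\M^n$ has a stratification with $A$-definable strata such that each $X_i$ is a union of strata and each $f_i$ is continuous on each stratum contained in $X_i$.
\end{thm}
\begin{proof}
We construct $A$-definable closed sets $\M^n=F_0\supseteq F_1\supseteq\cdots$ and finite partitions $\ca S_j$ of $F_j\setminus F_{j+1}$ into $A$-definable sets open in $F_j$.
Suppose that $F\coloneqq F_j$ is nonempty and that $\ca S_0,\dots,\ca S_{j-1}$ are given.
Consider the finite boolean algebra of subsets of $F$ generated by:
\begin{itemize}
\item the sets $X_i\cap F$;
\item the sets $\overline S\cap F$ for $S\in\ca S_0\cup\dots\cup\ca S_{j-1}$;
\item for each coordinate projection $\pi$, the set $R_\pi$ of points at which $F$ is $\pi$-regular;
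\item for each $i$, the set $C_i$ of points of $X_i\cap F$ at which $f_i|_{X_i\cap F}$ is continuous.
\end{itemize}
Call an atom $Z$ of this algebra \emph{good} if $Z\subseteq R_\pi$ for some $\pi$, and $Z\subseteq C_i$ whenever $Z\subseteq X_i$.
Let $\ca S_j$ consist of the nonempty interiors, relative to $F$, of the good atoms.
Put $F_{j+1}\coloneqq F\setminus\bigcup\ca S_j$, which is closed and $A$-definable.

We show that $\bigcup\ca S_j$ is dense in $F$.
Let $N$ be a box meeting $F$, defined over $A_1\supseteq A$, and let $x$ be a $\pi$-leading point of $F\cap N$ over $A_1$ for some $\pi$.
The atom $Z$ containing $x$ is good by parts (i) and (iii) of Lemma~\ref{lem:leading}.
By part (ii), $Z$ contains a neighbourhood of $x$ in $F$.
So $x\in N\cap\bigcup\ca S_j$.

Thus $F_{j+1}$ has empty interior in $F_j$, and $\rho(F_{j+1})<\rho(F_j)$ by Proposition~\ref{prop:drop}.
Hence $F_k=\0$ for some $k$, and $\ca S\coloneqq\ca S_0\cup\dots\cup\ca S_{k-1}$ is a finite partition of $\M^n$.
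Each $S\in\ca S_j$ is open in the closed set $F_j$ and lies in a good atom.
So $S$ is a locally closed manifold, it is contained in or disjoint from each $X_i$, and $f_i$ is continuous on $S$ if $S\subseteq X_i$.

It remains to check that $\overline S$ is a union of members of $\ca S$.
Since $\overline S\subseteq F_j$, it misses the members of $\ca S_0,\dots,\ca S_{j-1}$.
It misses the members of $\ca S_j$ other than $S$, since these are open in $F_j$ and disjoint from $S$.
By construction, each member of a later $\ca S_{j'}$ is contained in or disjoint from $\overline S$.
\end{proof}

A locally closed set $S$ is the difference of the closed sets $\overline S$ and $\overline S\setminus S$. Therefore:

\begin{cor}\label{cor:constructible}
Every $A$-definable subset of $\M^n$ is a boolean combination of $A$-definable open sets.
\end{cor}

\subsection{Frontiers}
The equality of dimensions in the next theorem is known more generally \cite{FH12}; here it is immediate from Theorem~\ref{thm:fibre}.

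\begin{thm}\label{thm:frontier}
If $X\subseteq\M^n$ is nonempty and definable, then $\dim\overline X=\dim X$ and $\rho(\overline X\setminus X)<\rho(\overline X)$.
Moreover, the following are equivalent:
\begin{enumerate}
\item every definable discrete subset of $\M$ is closed;
\item $\rho(X)=\omega\cdot\dim X$ for all nonempty definable $X$;
\item $\dim(\overline X\setminus X)<\dim X$ for all nonempty definable $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ be $A$-definable.
If $a\in\M^d$ is generic over $A$ and $(\overline X)_a\neq\0$ for some coordinate projection, then $X_a\neq\0$ by Theorem~\ref{thm:fibre}.
Hence $\dim\overline X=\dim X$.
Since $\overline X\setminus X$ has empty interior in $\overline X$, the inequality for $\rho$ follows from Proposition~\ref{prop:drop}.

Assume (i).
A definable subset of $\M$ with empty interior is then a finite union of closed discrete sets, so it is discrete.
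Hence the fibres in Lemma~\ref{lem:smallfibre} are discrete, so $e(X)=1$ for all nonempty definable $X$, which is (ii).
The first assertion of the theorem gives (ii)$\Rightarrow$(iii).
Finally, a nonempty definable discrete $D\subseteq\M$ has dimension $0$, so (iii) forces $\overline D\setminus D=\0$.
\end{proof}

\section{A d-minimal structure that is not constructible}\label{sec:example}

The structure below is partitioned into infinite discrete sets, called columns.
It carries a generic equivalence relation $E$ that refines this partition and is invisible to the topology.
The neighbourhoods are an ultrametric version of those in the classical bow-tie topology on the plane.

\subsection{The construction}
Consider two-sorted structures with a sort $P$ of points and a sort $\Gamma$ of values.
The language has a binary relation $<$ and a constant $\infty$ on $\Gamma$, functions $u,w\colon P^2\to\Gamma$, and a binary relation $E$ on $P$.
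Let $\ca C$ be the class of finite such structures, with $P=\0$ allowed, in which:
\begin{enumerate}[label=(C\arabic*)]
\item $\Gamma$ is linearly ordered with greatest element $\infty$;
\item\label{C2} each $f\in\{u,w\}$ is symmetric and satisfies $f(p,p)=\infty$ and
\[
f(p,r)\ \ges\ \min\{f(p,q),f(q,r)\};
\]
\item $w(p,q)=\infty$ only if $p=q$;
\item $E$ is an equivalence relation, and $pEq$ implies $u(p,q)=\infty$.
\end{enumerate}
The \deft{columns} are the classes of the equivalence relation $u(p,q)=\infty$.
We use repeatedly the following consequence of \ref{C2}: if $f(p,q)<f(q,r)$, then $f(p,r)=f(p,q)$.

\begin{lem}
The class $\ca C$ is a Fra\"{\i}ss\'{e} class.
\end{lem}
\begin{proof}
The class is closed under substructures.
Joint embedding is amalgamation over the structure with $P=\0$ and $\Gamma=\{\infty\}$.
So let $M_1,M_2\in\ca C$ intersect in a common substructure.
Extend the two orders to a linear order on the union of the value sorts, and add a new least value $\gamma_0$.

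A \emph{path} is a finite sequence of points in which any two consecutive points lie together in $M_1$ or together in $M_2$.
For $f\in\{u,w\}$, its $f$-value is the minimum of $f$ on consecutive pairs.
Define $f(p,q)$ to be the largest $f$-value of a path from $p$ to $q$, or $\gamma_0$ if there is no path.
Concatenating paths gives \ref{C2}.

This extends the given function on $M_1$.
Indeed, in a path between points of $M_1$, any point outside $M_1$ lies in $M_2$ together with both its neighbours, so it can be deleted without decreasing the value.
Once the path lies in $M_1$, apply \ref{C2} there.
The same holds for $M_2$.
A path of $w$-value $\infty$ is constant, so (C3) holds.
Let $E$ be the equivalence relation generated by the two given ones.
The same deletion argument shows that it extends both, and it satisfies (C4).
\end{proof}

Let $M$ be the Fra\"{\i}ss\'{e} limit of $\ca C$.
The language is finite and $\ca C$ is uniformly locally finite, so $\Th(M)$ is $\omega$-categorical and has quantifier elimination \cite[Theorem~7.4.1]{Hod93}.
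Every model has the \emph{extension property}: each extension in $\ca C$ of a finite substructure embeds into the model over that substructure.
In particular, $\Gamma\setminus\{\infty\}$ has no greatest element, and each of its elements is $w(q,r)$ for some $q\neq r$.

Let $K$ be the sort $P$ of $M$, equipped with all relations $\0$-definable in $M$.
Then $K$ is $\omega$-categorical, and the sort $P$ of a monster model of $\Th(M)$ serves as a monster model $\M$ of $\Th(K)$.

\subsection{The topology}
We work in an arbitrary model of $\Th(M)$, and $\gamma,\delta$ range over $\Gamma\setminus\{\infty\}$.
For a point $p$, put
\[
N(p,\gamma)\ \coloneqq\ \{p\}\cup\{q:\gamma<u(p,q)<w(p,q)\}.
\]
These sets shrink as $\gamma$ increases.
Coding $\gamma$ by a pair of distinct points, they form a $\0$-definable family in $K$.
Note that $N(p,\gamma)$ meets the column of $p$ only in $p$, and that $u(p,q),w(p,q)>\gamma$ for all $q\in N(p,\gamma)$.
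The latter gives:

\begin{lem}\label{lem:constant}
Let $p$ and $q$ lie in different columns, and let $\gamma\ges u(p,q),w(p,q)$.
Then for all $p'\in N(p,\gamma)$ and $q'\in N(q,\gamma)$, we have $u(p',q')=u(p,q)$ and $w(p',q')=w(p,q)$.
In particular, $p'$ and $q'$ lie in different columns.
\end{lem}

\begin{lem}\label{lem:topology}
The sets $N(p,\gamma)$ are a basis of clopen sets for a Hausdorff topology.
For fixed $p$, they are a basis of neighbourhoods of $p$.
\end{lem}
\begin{proof}
Fix $p$, $\gamma$, and $q\neq p$.
We find $\delta$ such that $N(q,\delta)$ is contained in or disjoint from $N(p,\gamma)$.
If $p$ and $q$ lie in different columns, then any $\delta\ges u(p,q),w(p,q)$ works by Lemma~\ref{lem:constant}.
If they lie in the same column, then $q\notin N(p,\gamma)$, and we take $\delta\coloneqq w(p,q)$.
For $r\in N(q,\delta)\setminus\{q\}$, we have
\[
u(p,r)\ =\ u(q,r)\ >\ \delta\ =\ w(p,r),
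\]
so $r\notin N(p,\gamma)$.

This proves everything except the Hausdorff property.
For that, note that the clopen set $N(p,w(p,q))$ contains $p$ but not $q$.
\end{proof}

The next lemma moves finitely many points slightly, while changing $E$ at will.

\begin{lem}\label{lem:double}
Let $S$ be a finite set of points, let $\gamma<\infty$, and let $E^*$ be an equivalence relation on $S$ each of whose classes lies in a column.
Then there are points $p^*$, for $p\in S$, such that for all $p,q\in S$ and $f\in\{u,w\}$:
\begin{enumerate}
\item $p^*\in N(p,\gamma)$, and the column of $p^*$ misses $S$;
\item $f(p^*,q^*)=f(p,q)$;
\item $f(p^*,q)=f(p,q)$ if $p$ and $q$ lie in different columns;
\item $p^*Eq^*$ if and only if $pE^*q$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with the finite substructure generated by $S$ and $\gamma$.
Add new values $\delta_u<\delta_w<\infty$ above all its values other than $\infty$, and add a new point $p^*$ for each $p\in S$.
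Define $f$ on pairs of new points by (ii), and put
\[
f(p^*,q)\ \coloneqq\ f(q,p^*)\ \coloneqq\ \min\{f(p,q),\delta_f\}.
\]
Identify the points with $S\times\{0,1\}$.
Then $f$ is the minimum of two functions satisfying \ref{C2}: the old $f$ applied to the first coordinates, and the function that is $\infty$ or $\delta_f$ according as the second coordinates agree or differ.
So $f$ satisfies \ref{C2}.
Define $E$ on the new points by (iv), and relate no new point to an old one.

The result belongs to $\ca C$, so the extension property applies.
Item (iii) holds by the choice of $\delta_u$ and $\delta_w$.
Item (i) holds since $\gamma<u(p,p^*)=\delta_u<\delta_w=w(p,p^*)$ and $u(p^*,q)\les\delta_u$ for all $q\in S$.
\end{proof}

\subsection{D-minimality and the failure of constructibility}
Let $A$ be a finite set of points.
Call a point \deft{free over $A$} if its column misses $A$.
By Lemma~\ref{lem:double}(i), every nonempty open set contains a point free over $A$.
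In particular, a finite union of columns has empty interior.

\begin{lem}\label{lem:free}
Let $p_1,\dots,p_n$ be free over $A$ and lie in pairwise different columns.
Then $(p_1,\dots,p_n)$ is interior to every $A$-definable set containing it.
\end{lem}
\begin{proof}
Take $\gamma$ above all values of $u$ and $w$ on $A\cup\{p_1,\dots,p_n\}$ other than $\infty$.
By Lemma~\ref{lem:constant}, replacing each $p_i$ by a point of $N(p_i,\gamma)$ changes no value of $u$ or $w$ and no instance of $E$.
By quantifier elimination, it does not change the type over $A$.
\end{proof}

\begin{prop}\label{prop:exdmin}
The topological structure $K$ is d-minimal.
\end{prop}
\begin{proof}
Lemma~\ref{lem:topology} gives \ref{d1} and Lemma~\ref{lem:double}(i) gives \ref{d2}.
For the other axioms, let $X$ be definable over a finite $A\subseteq\M$.

If $X\subseteq\M$ has empty interior, then it contains no point free over $A$, by Lemma~\ref{lem:free}.
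So $X$ lies in finitely many columns.
Columns are discrete, which gives \ref{d3}.

For \ref{d4}, let $X\subseteq\M^n$ and $p\in X$, and suppose that $p_1$ is free over $A$.
Given $\gamma$, apply Lemma~\ref{lem:double} with $S\coloneqq A\cup\{p_1,\dots,p_n\}$ and $E^*\coloneqq E\cap S^2$.
Put $p_i'\coloneqq p_i^*$ if $p_i$ is free over $A$, and $p_i'\coloneqq p_i$ otherwise.
A free point and a point that is not free lie in different columns.
Hence passing from $p$ to $p'$ preserves all values of $u$ and $w$ and all instances of $E$ over $A$, so $p'\in X$.
Also $p'\neq p$ and $p'\in\prod_i N(p_i,\gamma)$.
As $\gamma$ was arbitrary, $p$ is not isolated in $X$.
So if $X$ is discrete, then its first projection lies in finitely many columns and has empty interior.

For \ref{d5}, let $X\subseteq\M^2$ be such that $X_a$ has nonempty interior for all $a$ in a nonempty open set $U$.
Take $a\in U$ free over $A$, and then $b\in X_a$ free over $A\cup\{a\}$.
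By Lemma~\ref{lem:free}, $(a,b)$ is interior to $X$.
\end{proof}

\begin{thm}\label{thm:example}
The space $K$ is homeomorphic to $\Q$, and $E$ is not constructible in $K^2$.
\end{thm}
\begin{proof}
The space $K$ is countable and Hausdorff, has a countable basis of clopen sets, and has no isolated points.
So it is metrizable by Urysohn's theorem, and homeomorphic to $\Q$ by Sierpi\'{n}ski's theorem.

Put $C\coloneqq\{(p,q)\in K^2 : p\neq q\ \text{and}\ u(p,q)=\infty\}$, which is nonempty by the extension property.
Given $(p,q)\in C$ and $\gamma$, apply Lemma~\ref{lem:double} to $S=\{p,q\}$.
This yields a point $(p^*,q^*)\in C$ in $N(p,\gamma)\times N(q,\gamma)$, and the two choices of $E^*$ put it in $E$ or outside $E$ as desired.
Thus $C\cap E$ and $C\setminus E$ are both dense in $C$, so the boundary of $C\cap E$ in $C$ is all of $C$.

In any topological space, the sets with nowhere dense boundary form a boolean algebra containing the open sets.
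Hence $C\cap E$ is not constructible in $C$, and so $E$ is not constructible in $K^2$.
\end{proof}

The same structure shows that Theorem~\ref{thmint:frontier} needs its hypothesis on the topology.

\begin{cor}
Every definable discrete subset of $K$ is closed, but
\[
\dim(\overline E\setminus E)\ =\ \dim E\ =\ 1.
\]
\end{cor}
\begin{proof}
A definable discrete set lies in finitely many columns.
Each column is discrete, and is closed by Lemma~\ref{lem:constant}, so every subset of a column is closed.
This proves the first claim.

The fibres of $E$ are discrete, so $E$ has empty interior in $K^2$.
The frontier $\overline E\setminus E$ has empty interior as well.
The first projection maps $E$ onto $K$.
By the extension property, it also maps $C\setminus E$ onto $K$, and $C\setminus E\subseteq\overline E\setminus E$ by the proof of Theorem~\ref{thm:example}.
\end{proof}

\end{document}
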